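\documentclass[12pt,a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cone}{\mathbf{c}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\exc}{\operatorname{exc}}

\title{Star-shaped pieces and failure of the $K(\pi,1)$ property
for factored, ideal and Catalan arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

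\begin{document}

\maketitle
\begin{abstract}
We construct commuting meridians from a star-shaped semi-algebraic subset
of the complement of a real line arrangement, and lift them from
restrictions to the whole arrangement. This disproves the $K(\pi,1)$
conjectures for factored arrangements, for ideal arrangements and for
extended Catalan arrangements. We also determine the root systems all of
whose ideal arrangements are $K(\pi,1)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A complex hyperplane arrangement is called $K(\pi,1)$ if its complement is
aspherical. Supersolvable arrangements and real simplicial arrangements
have this property \cite{OT, Del}, while free arrangements need not
\cite{ER}. One way for it to fail is that the fundamental group has too
many commuting elements. We start from two examples.

\begin{example}
\label{ex:three}
The complement of the lines $x=0$, $y=0$, $x+y=1$ in $\C^2$ has
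fundamental group $\Z^3$, generated by the meridians \cite{Hat}. Its third
cohomology vanishes, so it is not aspherical.
\end{example}

\begin{example}
\label{ex:ten}
Let $\A_*$ be the arrangement of ten hyperplanes in $\C^4$ defined by
$$
abcd\,(a+d)(b+d)(c+d)(a+b+d)(b+c+d)(c+a+d)=0 .
$$
On the plane $\{d=0,\ c=1\}$ it induces five lines. Three of them bound a
triangle whose vertices are double points, and the other two cut through
this triangle (Figure \ref{fig:B}, left).
\end{example}

The obstruction in Example \ref{ex:three} is a family of loops such that
\begin{itemize}
\item[(i)] they commute and their winding numbers are linearly
independent, and
\item[(ii)] their number exceeds the dimension of the complement.
\end{itemize}
We shall show that Example \ref{ex:ten} also carries such a family, and
use it to answer three questions in the negative.

\begin{itemize}
\item[(A)] Paris \cite{Par95} proved that real factored arrangements of
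rank three are $K(\pi,1)$. Falk and Randell \cite{FR2} posed the problem of
proving this for factored arrangements of any rank. The arrangement $\A_*$
is real, factored, of rank four, and not $K(\pi,1)$
(Theorem \ref{thm:factored}).
\item[(B)] The arrangements attached to ideals of positive roots are free
\cite{ST, ABCHT}. Amend and R\"ohrle \cite{AR} conjectured that they are all
$K(\pi,1)$. This holds for an irreducible root system exactly when its type
is $A_n$, $B_n$, $C_n$ or $G_2$ (Theorem \ref{thm:ideal}).
\item[(C)] The $K(\pi,1)$ problem for extended Catalan arrangements is
raised in \cite{Y14}. They are not $K(\pi,1)$ in types $B_n$, $D_n$
($n\geq4$), $E_6$, $E_7$, $E_8$, $F_4$, apart from at most two values of the
parameter (Theorem \ref{thm:catalan}).
\end{itemize}

These results conflict with a published statement. The paper \cite{AR}
asserts that all ideal arrangements of classical type are $K(\pi,1)$,
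whereas $\A_*$ is an ideal arrangement of type $D_4$. Thus
Theorem \ref{thm:factored} contradicts the type $D$ case of that assertion.
We use nothing from \cite{AR}, and the proof for $\A_*$ is written out in
full.

Our construction comes from the partition of Ito and Yoshinaga \cite{IY}.
They obtain star-shaped subsets of the complement by requiring the imaginary
part of a point to be transversal to the hyperplanes which separate its real
part from a base point. We use their open piece to carry meridians around a
triangle which other lines cross. When no line crosses it, this is the
triangle obstruction of Falk and Randell \cite{FR1}. A related construction
of spheres is due to Yoshinaga \cite{Y24}. Restrictions of ideal
arrangements of type $D$ which are not $K(\pi,1)$ were found by Amend,
M\"oller and R\"ohrle \cite{AMR}. The additional point here is that an
obstruction of the form (i), (ii) passes from a restriction to the ambient
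arrangement.

\section{Preliminary}
\label{sec:prel}

Let $\A$ be a finite set of affine hyperplanes in $\C^\ell$, with defining
forms $\alpha_H$ $(H\in\A)$ and complement $\M(\A)$. We identify a real
arrangement with its complexification, and write $\cone\A$ for the cone
of $\A$.

Suppose that $\A$ is central. Its rank is the codimension of
$\bigcap_{H\in\A}H$, and $L(\A)$ is its intersection lattice. For
$X\in L(\A)$, the localization and the restriction are
$$
\A_X=\{H\in\A\mid H\supset X\},\qquad
\A^X=\{H\cap X\mid H\in\A\setminus\A_X\}.
$$
We have $\rank\A=\rank\A_X+\rank\A^X$. The next facts are in \cite{OT}.

\begin{prop}
\label{prop:basic}
\begin{itemize}
\item[$(1)$] $\M(\cone\A)\cong\M(\A)\times\C^*$. In particular, $\A$ is
$K(\pi,1)$ if and only if $\cone\A$ is.
\item[$(2)$] If $\A$ is central, then $H^q(\M(\A),\Q)=0$ for $q>\rank\A$.
\item[$(3)$] Supersolvable arrangements are $K(\pi,1)$.
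\end{itemize}
\end{prop}

\begin{definition}[\cite{Ter}]
\label{def:factored}
A central arrangement $\A$ in $V$ is factored if it has a partition into
blocks with the following properties.
\begin{itemize}
\item[$(1)$] Any choice of one hyperplane from each block is linearly
independent.
\item[$(2)$] For every $X\in L(\A)\setminus\{V\}$, some block meets $\A_X$
in exactly one element.
\end{itemize}
\end{definition}

Let $\Phi$ be a reduced crystallographic root system, whose roots we regard
as linear forms. Order $\Phi^+$ by declaring $\beta\leq\alpha$ when
$\alpha-\beta$ is a nonnegative combination of simple roots. An ideal is a
subset $I\subset\Phi^+$ which is closed downward, and its ideal arrangement
is $\A_I=\{\ker\alpha\mid\alpha\in I\}$.

Two ideals play a special role. If the Dynkin diagram has a subdiagram of
type $D_4$, let $I_D$ be the set of roots of height at most $3$ supported on
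it. Calling its central node $d$ and its other nodes $a,b,c$, we see that
$\A_{I_D}$ is $\A_*$, up to a trivial factor. In type $F_4$, let $I_F$ be
the set of roots of height at most $4$.

\begin{prop}[Hultman \cite{Hul}]
\label{prop:hultman}
Let $\Phi$ be irreducible. Then $\A_I$ is supersolvable if and only if $I$
contains neither $I_D$ nor $I_F$.
\end{prop}

The winding vector of $\gamma\in\pi_1(\M(\A))$ is
$$
w(\gamma)=\left(\frac{1}{2\pi\sqrt{-1}}\int_\gamma
\frac{d\alpha_H}{\alpha_H}\right)_{H\in\A}\in\Z^{\A}.
$$

\begin{definition}
Let $\A$ be central. Denote by $\kappa(\A)$ the largest number of pairwise
commuting elements of $\pi_1(\M(\A))$ whose winding vectors are linearly
independent. The excess of $\A$ is
$$
\exc(\A)=\kappa(\A)-\rank\A .
$$
\end{definition}

Linear isomorphisms and trivial factors do not change the excess.

\begin{lemma}
\label{lem:excess}
If $\exc(\A)>0$, then $\A$ is not $K(\pi,1)$.
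\end{lemma}

\begin{proof}
Put $r=\kappa(\A)$. A family as in the definition gives a homomorphism
$\Z^r\to\pi_1(\M(\A))$. If $\M(\A)$ is aspherical, it is induced by a map
$f:(S^1)^r\to\M(\A)$. Since the winding vectors are independent, $f^*$ is
surjective on $H^1(-,\Q)$. The cohomology ring of the torus is generated in
degree one, so $f^*$ is also surjective on $H^r(-,\Q)$. Hence
$r\leq\rank\A$ by Proposition \ref{prop:basic} (2).
\end{proof}

\section{Commuting meridians}
\label{sec:merid}

Throughout this section $\B$ is an arrangement of affine lines in $\R^2$,
and $p\in\R^2$ lies on none of them. For a line $H$, let $\tau(H)$ be the
parallel line through the origin. For $x,v\in\R^2$, the point $x+\sqrt{-1}v$
lies on the complexification $H_\C$ if and only if $x\in H$ and
$v\in\tau(H)$.

\begin{definition}[\cite{IY}]
Put $\Sep(p,x)=\{H\in\B\mid H\cap[p,x]\neq\emptyset\}$ and
$$
S(p)=\{x+\sqrt{-1}v\in\C^2\mid v\notin\tau(H)\mbox{ for all }H\in\Sep(p,x)\}.
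$$
\end{definition}

This is the open piece of the partition in \cite{IY}. We recall its basic
property.

\begin{lemma}
\label{lem:star}
The set $S(p)$ is contained in $\M(\B)$ and is star-shaped with center $p$.
\end{lemma}

\begin{proof}
Let $x+\sqrt{-1}v\in S(p)$. A line through $x$ belongs to $\Sep(p,x)$, so it
is not parallel to $v$. This gives the first assertion. For $0<t\leq1$ we
have $\Sep(p,p+t(x-p))\subset\Sep(p,x)$, and hence
$p+t(x-p)+\sqrt{-1}tv\in S(p)$. Finally $p\in S(p)$, because
$\Sep(p,p)=\emptyset$.
\end{proof}

For $z\in S(p)$, let $\sigma_z$ be the segment from $p$ to $z$. If $\eta$ is
a path in $S(p)$ from $z$ to $z'$, Lemma \ref{lem:star} gives a homotopy
with fixed end points
\begin{equation}
\label{eq:path}
\sigma_z\,\eta\simeq\sigma_{z'}\quad\mbox{in }\M(\B).
\end{equation}

Let $L_1,L_2,L_3\in\B$ bound a triangle $\Delta$. We write $E_i\subset L_i$
for its closed sides and $P_{ij}=L_i\cap L_j$ for its vertices, and we put
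$\B'=\B\setminus\{L_1,L_2,L_3\}$. Lines of $\B'$ are allowed to cross
$\Delta$.

\begin{definition}
\label{def:combed}
The triangle $\Delta$ is combed if there are a point $p$ in its interior, on
no line of $\B$, and nonzero vectors $v_i\in\tau(L_i)$ $(i=1,2,3)$ such that
every $H\in\B'$ satisfies the following.
\begin{itemize}
\item[$(1)$] $H$ contains no vertex of $\Delta$.
\item[$(2)$] If $H\in\Sep(p,x)$ for some $x\in E_i$, then $v_i\notin\tau(H)$.
\item[$(3)$] If $H\in\Sep(p,P_{ij})$, then $[v_i,v_j]\cap\tau(H)=\emptyset$.
\end{itemize}
\end{definition}

\begin{example}
\label{ex:Bk}
For $k\geq1$, let $\B_k$ consist of the lines
$$
x=j,\quad y=j\quad(0\leq j\leq k),\qquad x+y=k+1
$$
(Figure \ref{fig:B}). Take $L_1=\{y=0\}$, $L_2=\{x=0\}$,
$L_3=\{x+y=k+1\}$ and
$$
p=(\tfrac12,\tfrac12),\qquad v_1=(1,0),\qquad v_2=(0,-1),\qquad v_3=(1,-1).
$$
The vertices are $(0,0)$, $(k+1,0)$ and $(0,k+1)$, so $(1)$ holds. Among the
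lines of $\B'$, a segment from $p$ to $E_1$ meets only vertical ones, and a
segment from $p$ to $E_2$ meets only horizontal ones. The vector $v_3$ is
neither vertical nor horizontal. This proves $(2)$.

No line of $\B'$ meets $[p,P_{12}]$. Only vertical ones meet $[p,P_{13}]$,
and the first coordinate equals $1$ on $[v_1,v_3]$. Only horizontal ones
meet $[p,P_{23}]$, and the second coordinate equals $-1$ on $[v_2,v_3]$.
This proves $(3)$. Hence $\B_k$ has a combed triangle.
\end{example}

\begin{figure}[htbp]
\begin{center}
\begin{picture}(360,150)(0,0)
\thicklines
\put(40,10){\line(0,1){125}}
\put(20,30){\line(1,0){125}}
\put(25,125){\line(1,-1){110}}
\put(230,10){\line(0,1){125}}
\put(210,30){\line(1,0){130}}
\put(215,129){\line(1,-1){114}}
\thinlines
\put(80,10){\line(0,1){125}}
\put(20,70){\line(1,0){125}}
\put(60,50){\circle*{3}}
\put(64,47){$p$}
\put(88,23){\vector(1,0){20}}
\put(93,12){$v_1$}
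\put(33,102){\vector(0,-1){20}}
\put(18,89){$v_2$}
\put(98,62){\vector(1,-1){15}}
\put(112,55){$v_3$}
\put(148,27){$L_1$}
\put(35,139){$L_2$}
\put(8,126){$L_3$}
\put(115,115){$\B_1$}
\put(258,10){\line(0,1){125}}
\put(286,10){\line(0,1){125}}
\put(210,58){\line(1,0){130}}
\put(210,86){\line(1,0){130}}
\put(244,44){\circle*{3}}
\put(247,41){$p$}
\put(315,115){$\B_2$}
\end{picture}
\end{center}
\caption{The combed triangles of Example \ref{ex:Bk}}
\label{fig:B}
\end{figure}

\begin{remark}
Condition $(1)$ alone would not suffice for the theorem below. Adding the
line $x+y=1$ to $\B_1$ leaves the three vertices double. However, the cone
of the resulting arrangement is simplicial, and therefore $K(\pi,1)$.
\end{remark}

\begin{theorem}
\label{thm:triangle}
If $\B$ has a combed triangle, then $L_1,L_2,L_3$ have pairwise commuting
meridians in $\pi_1(\M(\B),p)$. Moreover $\exc(\cone\B)>0$.
\end{theorem}

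\begin{proof}
Let $\alpha_i$ be a real defining form of $L_i$. By (1), there is $r>0$ such
that none of the three parallelograms
$$
U_{ij}=\{x\in\R^2\mid |\alpha_i(x)|<r,\ |\alpha_j(x)|<r\}
$$
meets a line of $\B$ other than $L_i$ and $L_j$.

We first define the meridians. The compact set $E_i+\sqrt{-1}v_i$ is disjoint
from $H_\C$ for every $H\in\B\setminus\{L_i\}$. Indeed, if $H=L_j$, then
$v_i\notin\tau(H)$ because $L_i$ and $L_j$ are not parallel. If $H\in\B'$
contains a point $x\in E_i$, then $H\in\Sep(p,x)$, and $v_i\notin\tau(H)$ by
(2). We can therefore fix $0<\delta<1$ such that all the discs
$$
\{x+\zeta(p-x)+\sqrt{-1}v_i\mid\zeta\in\C,\ |\zeta|\leq\delta\}
\qquad(i=1,2,3,\ x\in E_i)
$$
are disjoint from $H_\C$ for $H\neq L_i$. We also take $\delta$ so small that
$P_{ij}+t(p-P_{ij})\in U_{ij}$ for real $t$ with $|t|\leq\delta$.

On the disc above, $\alpha_i$ equals $\zeta\alpha_i(p)$. Hence its boundary
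$\lambda_{i,x}$ is a loop in $\M(\B)$ with winding number $1$ around $L_i$
and $0$ around the other lines. We base this loop at
$$
z_{i,x}=x+\delta(p-x)+\sqrt{-1}v_i .
$$
The segment from $p$ to $\Real z_{i,x}$ is contained in $[p,x]$ and in the
interior of $\Delta$. Thus
\begin{equation}
\label{eq:sep}
\Sep(p,\Real z_{i,x})\subset\Sep(p,x)\cap\B',
\end{equation}
and (2) shows that $z_{i,x}\in S(p)$. Put
$$
\mu_i=[\sigma_{z_{i,x}}\,\lambda_{i,x}\,\sigma_{z_{i,x}}^{-1}]\in\pi_1(\M(\B),p).
$$
The loop in brackets depends continuously on $x\in E_i$, so $\mu_i$ is
independent of $x$.

Next we show that $\mu_i$ and $\mu_j$ commute. We compute both at the vertex
$P=P_{ij}$. Let
$$
N=\{z\in\M(\B)\mid\Real z\in U_{ij}\}.
$$
The map $(\alpha_i,\alpha_j)$ is a homeomorphism from $N$ onto
$\{\zeta\in\C^*\mid|\Real\zeta|<r\}^2$. Hence $\pi_1(N)\cong\Z^2$ is abelian.
By the choice of $\delta$, the loops $\lambda_{i,P}$ and $\lambda_{j,P}$ lie
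in $N$.

Let $\eta$ be the segment from $z_{i,P}$ to $z_{j,P}$. Its real part is
constant and its imaginary part runs through $[v_i,v_j]$. By (\ref{eq:sep})
and (3), it lies in $S(p)$, and so it also lies in $N$. Applying
(\ref{eq:path}), we get
$$
\mu_j=[\sigma_{z_{i,P}}\,(\eta\,\lambda_{j,P}\,\eta^{-1})\,\sigma_{z_{i,P}}^{-1}].
$$
The loops $\lambda_{i,P}$ and $\eta\lambda_{j,P}\eta^{-1}$ commute in
$\pi_1(N,z_{i,P})$. Therefore $\mu_i\mu_j=\mu_j\mu_i$.

Finally, $\pi_1(\M(\cone\B))=\pi_1(\M(\B))\times\Z$. The generator of the
second factor is central and winds once around the hyperplane at infinity,
while $\mu_1,\mu_2,\mu_3$ do not wind around that hyperplane. The winding
vectors of these four commuting elements are thus independent. Since
$\rank\cone\B=3$, we obtain $\exc(\cone\B)\geq1$.
\end{proof}

\section{Failure of asphericity}
\label{sec:fail}

We now pass to higher rank. In \S\ref{subsec:lift} we prove that positive
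excess is inherited from localizations and from restrictions. We apply this
to factored arrangements in \S\ref{subsec:factored}, and to ideal
arrangements in \S\ref{subsec:ideal}.

\subsection{Localizations and restrictions}
\label{subsec:lift}

It is an observation of Oka that localizations of $K(\pi,1)$ arrangements
are $K(\pi,1)$ (see \cite{Par93}). The excess can be controlled for
restrictions as well, by the familiar product structure near a stratum.

\begin{prop}
\label{prop:lift}
Let $\A$ be a central arrangement in $V$. Then $\exc(\A)\geq0$, and for every
$X\in L(\A)$ we have
$$
\exc(\A)\geq\exc(\A_X)+\exc(\A^X).
$$
In particular, if a localization or a restriction of $\A$ has positive
excess, then so does $\A$.
\end{prop}

\begin{proof}
Write $V=X\oplus W$. Then $\M(\A_X)=X\times(W\cap\M(\A_X))$. Let $\Theta_r$
be the $2$-skeleton of the torus $(S^1)^r$. It is a finite complex with
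fundamental group $\Z^r$. Put $r=\kappa(\A_X)$ and $s=\kappa(\A^X)$. By the
definition of $\kappa$, there are maps
$$
f:\Theta_r\to W\cap\M(\A_X),\qquad g:\Theta_s\to\M(\A^X)
$$
for which $w\circ f_*$ and $w\circ g_*$ are injective.

For $\varepsilon>0$, define $F:\Theta_r\times\Theta_s\to V$ by
$$
F(u,u')=\varepsilon f(u)+g(u').
$$
If $H\in\A_X$, then $\alpha_H(F(u,u'))=\varepsilon\,\alpha_H(f(u))\neq0$. If
$H\notin\A_X$, then $\alpha_H\circ g$ has no zero. By compactness, for small
$\varepsilon$ we have
$$
|\varepsilon\,\alpha_H(f(u))|<|\alpha_H(g(u'))|
\qquad\mbox{for all $u$, $u'$ and all $H\notin\A_X$}.
$$
Hence $F$ maps into $\M(\A)$, and for $H\notin\A_X$ the function
$\alpha_H\circ F$ is homotopic in $\C^*$ to $(u,u')\mapsto\alpha_H(g(u'))$.

It follows that for $(m,m')\in\Z^r\times\Z^s$,
$$
w(F_*(m,m'))_H=
\begin{cases}
w(f_*m)_H&\mbox{if }H\in\A_X,\\
w(g_*m')_{H\cap X}&\mbox{if }H\notin\A_X.
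\end{cases}
$$
Every member of $\A^X$ is of the form $H\cap X$ with $H\notin\A_X$.
Therefore $w\circ F_*$ is injective, and $\kappa(\A)\geq r+s$. Subtracting
the ranks gives the stated inequality.

The empty arrangement and a single hyperplane have excess $0$. Taking
$X=H\in\A$, we get $\exc(\A)\geq\exc(\A^H)$. So $\exc(\A)\geq0$ by induction
on the rank. The last assertion follows.
\end{proof}

\subsection{Factored arrangements}
\label{subsec:factored}

\begin{theorem}
\label{thm:factored}
The arrangement $\A_*$ is factored and has positive excess. In particular,
$\pi_1(\M(\A_*))$ contains $\Z^5$, and $\A_*$ is not $K(\pi,1)$.
\end{theorem}

\begin{proof}
The restriction of $\A_*$ to $\{d=0\}$ is defined by
$$
abc\,(a+b)(b+c)(c+a)=0 .
$$
Setting $c=1$ gives the lines $a\in\{0,-1\}$, $b\in\{0,-1\}$ and $a+b=0$. In
the coordinates $x=a+1$, $y=b+1$, these are the lines of $\B_1$. Thus the
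restriction is isomorphic to $\cone\B_1$, and it has positive excess by
Example \ref{ex:Bk} and Theorem \ref{thm:triangle}. By
Proposition \ref{prop:lift}, $\exc(\A_*)>0$, that is, $\kappa(\A_*)\geq5$.
By Lemma \ref{lem:excess}, $\A_*$ is not $K(\pi,1)$.

To prove that $\A_*$ is factored, we identify its hyperplanes with their
forms and use the blocks
\begin{align*}
\Pi_0&=\{d\},&
\Pi_1&=\{a,\ a+d,\ a+b+d\},\\
\Pi_2&=\{b,\ b+d,\ b+c+d\},&
\Pi_3&=\{c,\ c+d,\ c+a+d\}.
\end{align*}
The cyclic permutation $a\mapsto b\mapsto c\mapsto a$ permutes
$\Pi_1,\Pi_2,\Pi_3$.

Choose one form from each of $\Pi_1,\Pi_2,\Pi_3$. Modulo $d$, they are
$a+\epsilon_1b$, $b+\epsilon_2c$, $c+\epsilon_3a$ with
$\epsilon_i\in\{0,1\}$. Their determinant is
$1+\epsilon_1\epsilon_2\epsilon_3\neq0$. This proves condition (1) of
Definition \ref{def:factored}.

Suppose that condition (2) fails at $X$, and let $T\neq\emptyset$ be the set
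of those of the ten forms which vanish on $X$. Then $d\notin T$, since
$\Pi_0$ has one element. In particular, $T$ does not contain both $a$ and
$a+d$. So if $T$ meets $\Pi_1$, it contains $a+b+d$ and exactly one of $a$,
$a+d$. Taking differences, we obtain
$$
a\in T\Longrightarrow b+d\in T,\qquad a+d\in T\Longrightarrow b\in T,
$$
and the cyclic permutations of these implications hold as well. By symmetry
we may assume that $T$ meets $\Pi_1$. If $a\in T$, then $b+d$, $c$ and $a+d$
belong to $T$ in turn. If $a+d\in T$, then $b$, $c+d$ and $a$ belong to $T$
in turn. In both cases $T$ contains $a$ and $a+d$, a contradiction.
\end{proof}

By the theorem of Paris \cite{Par95}, no real counterexample has smaller
rank.

\subsection{Ideal arrangements}
\label{subsec:ideal}

In type $F_4$, let $a,b,c,d$ be the simple roots in the order of the
diagram, with $a$ and $b$ long. We write $n_1n_2n_3n_4$ for
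$n_1a+n_2b+n_3c+n_4d$. The ideal $I_F$ consists of
\begin{equation}
\label{eq:IF}
\begin{array}{l}
1000,\ 0100,\ 0010,\ 0001,\ 1100,\ 0110,\ 0011,\\
1110,\ 0120,\ 0111,\ 1120,\ 1111,\ 0121,
\end{array}
\end{equation}
and the other positive roots are
\begin{equation}
\label{eq:rest}
\begin{array}{l}
1220,\ 1121,\ 0122,\ 1221,\ 1122,\ 1231,\\
1222,\ 1232,\ 1242,\ 1342,\ 2342.
\end{array}
\end{equation}

\begin{lemma}
\label{lem:F4}
If $J=I_F$ or $J=I_F\cup\{1220\}$, then $\exc(\A_J)>0$.
\end{lemma}

\begin{proof}
In both cases the restriction to $\{b=0\}$ is defined by
$$
c\cdot a(a+c)(a+2c)\cdot d(d+c)(d+2c)\cdot(a+c+d)=0 .
$$
Setting $c=1$, $x=a+2$ and $y=d+2$, we get the lines of $\B_2$. Now apply
Example \ref{ex:Bk}, Theorem \ref{thm:triangle} and
Proposition \ref{prop:lift}.
\end{proof}

\begin{theorem}
\label{thm:ideal}
For an ideal $I$ of an irreducible root system $\Phi$, the following are
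equivalent.
\begin{itemize}
\item[(a)] $\A_J$ is $K(\pi,1)$ for every ideal $J\subset I$.
\item[(b)] $\A_I$ is supersolvable.
\end{itemize}
In particular, all ideal arrangements of $\Phi$ are $K(\pi,1)$ if and only if
$\Phi$ has type $A_n$, $B_n$, $C_n$ or $G_2$.
\end{theorem}

\begin{proof}
Assume (b). By Proposition \ref{prop:hultman}, $\A_J$ is supersolvable for
every ideal $J\subset I$, so (a) holds. If (b) fails, the same proposition
shows that $I$ contains $I_D$ or $I_F$. The arrangements of these two ideals
are not $K(\pi,1)$, by Theorem \ref{thm:factored} and
Lemmas \ref{lem:F4} and \ref{lem:excess}. So (a) fails.

For the last assertion take $I=\Phi^+$. It contains $I_D$ or $I_F$ exactly in
types $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$ and $F_4$.
\end{proof}

In type $D_n$ we can be more precise about individual ideals. The positive
roots are $x_i\pm x_j$ $(i<j)$. For $1\leq s\leq n-1$, let $\D_{n,s}$ be the
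arrangement defined by all $x_i-x_j$ $(i<j)$ and by the $x_i+x_j$ with $i<j$
and $j>s$.

\begin{prop}
\label{prop:typeD}
Let $I$ be an ideal of $D_n$, $n\geq4$, and let $I'$ be the ideal of
$D_{n-1}$ formed by the roots of $I$ which do not involve $x_1$.
\begin{itemize}
\item[$(1)$] If $I$ does not contain both $x_1-x_n$ and $x_1+x_n$, then
$\A_I$ is $K(\pi,1)$ if and only if $\A_{I'}$ is.
\item[$(2)$] If $I$ contains both and $\A_I$ is $K(\pi,1)$, then
$\A_I=\D_{n,s}$ for some $s$.
\end{itemize}
\end{prop}

\begin{proof}
(1) After changing the sign of $x_n$ if necessary, the roots of $I$ involving
$x_1$ are $x_1-x_j$ $(2\leq j\leq t)$ for some $t\geq1$. All $x_j-x_l$ with
$2\leq j<l\leq t$ lie in $I'$. Hence forgetting $x_1$ makes $\M(\A_I)$ a fiber
bundle over $\M(\A_{I'})$ whose fiber is $\C$ minus $t-1$ points. It has the
section $x_1=1+\sum_{j\geq2}|x_j|$. So the two spaces have the same homotopy
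groups in degrees at least $2$.

(2) The ideal $I$ contains all $x_i-x_j$ and all $x_i+x_n$. There is $s$ with
$1\leq s\leq n-1$ such that, for $j\geq2$, we have $x_1+x_j\in I$ exactly when
$j>s$. Then $x_i+x_j\in I$ whenever $i<j$ and $j>s$.

If $\A_I\neq\D_{n,s}$, then $x_j+x_l\in I$ for some $2\leq j<l\leq s$. The
localization at $\{x_1=x_j=x_l=x_n=0\}$ consists of the roots of $D_4$ in
these four variables, except $x_1+x_j$ and $x_1+x_l$. These two are the roots
of height greater than $3$, so the localization is $\A_*$ up to a trivial
factor. By Theorem \ref{thm:factored} and Proposition \ref{prop:lift},
$\exc(\A_I)>0$. Hence $\A_I$ is not $K(\pi,1)$.
\end{proof}

\section{Relations with Catalan arrangements}
\label{sec:catalan}

For integers $k,m\geq0$, consider the affine arrangement
$$
\A_\Phi^{[-k,m]}=\{\{\alpha=j\}\mid\alpha\in\Phi^+,\ j\in\Z,\ -k\leq j\leq m\}.
$$
It is the extended Catalan arrangement for $k=m$, and the extended Shi
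arrangement for $k=m-1$. The arrangements of the previous section occur among
its localizations.

\begin{theorem}
\label{thm:catalan}
Let $k\geq0$. Neither $\A_\Phi^{[-k,m]}$ nor its cone is $K(\pi,1)$ in the
following cases:
\begin{itemize}
\item[(a)] $\Phi$ has type $D_n$ $(n\geq4)$, $E_6$, $E_7$ or $E_8$, and
$m\geq2$;
\item[(b)] $\Phi$ has type $B_n$ $(n\geq4)$, and $m\geq3$;
\item[(c)] $\Phi$ has type $F_4$, and $m\geq3$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $q$ be a real point at which all positive roots are nonnegative. The
hyperplanes of $\A_\Phi^{[-k,m]}$ through $q$ correspond to the roots in
$$
R(q)=\{\alpha\in\Phi^+\mid\alpha(q)\in\{0,1,\dots,m\}\}.
$$
Up to a trivial factor, $\{\ker\alpha\mid\alpha\in R(q)\}$ is therefore
isomorphic to a localization of the cone. By Proposition \ref{prop:lift},
Lemma \ref{lem:excess} and Proposition \ref{prop:basic} (1), it suffices to
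find $q$ for which this arrangement has positive excess.

(a) Let $a,b,c,d$ be the nodes of the subdiagram $D_4$, with $d$ central.
Choose $q$ with $a=b=c=1$ and $d=m-2$, and with all other simple roots equal
to $m+1$. The roots in $I_D$ take integer values between $0$ and $m$. The
roots $a+b+c+d$ and $a+b+c+2d$ take the values $m+1$ and $2m-1$, both greater
than $m$. Every other positive root is at least $m+1$. Hence $R(q)=I_D$, and
Theorem \ref{thm:factored} applies.

(b) The positive roots are $x_i\pm x_j$ $(i<j)$ and $x_i$. Denote the last
four coordinates by $y_1,\dots,y_4$, and give them the values
$$
(y_1,y_2,y_3,y_4)=(m-\tfrac12,\ m-\tfrac32,\ \tfrac32,\ \tfrac12).
$$
Choose the other coordinates so large and so far apart that every positive
root involving one of them exceeds $m$. The short roots $y_i$ are not
integers at $q$. We have $y_1+y_3=m+1$ and $y_1+y_2=2m-2>m$. The other ten
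roots $y_i\pm y_j$ $(i<j)$ take integer values between $0$ and $m$. Hence
$R(q)$ consists of the roots of height at most $3$ in the system $D_4$ on
$y_1,\dots,y_4$, and Theorem \ref{thm:factored} applies again.

(c) Choose $q$ with $a=c=d=1$ and $b=m-3$. Each root in (\ref{eq:IF}) has
$n_2\leq1$ and $n_1+n_3+n_4\leq3$, so it belongs to $R(q)$. Each root in
(\ref{eq:rest}) other than $1220$ has $n_2\geq1$ and $n_1+n_3+n_4\geq4$, so
its value is at least $m+1$. Hence $R(q)$ is $I_F$ or $I_F\cup\{1220\}$, and
Lemma \ref{lem:F4} applies.
\end{proof}

\begin{remark}
We have not classified all $K(\pi,1)$ arrangements in these families.
Theorem \ref{thm:catalan} says nothing about types $A_n$ and $C_n$, or about
$m=1$. In type $D_n$, the arrangement $\D_{n,1}$ is simplicial and
$\D_{n,n-1}$ is supersolvable. So Proposition \ref{prop:typeD} reduces the
problem for ideals to the arrangements $\D_{n,s}$ with $2\leq s\leq n-2$,
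which we leave undecided.
\end{remark}

\begin{remark}
The examples in \cite{AMR}, intended to show that a restriction of a
$K(\pi,1)$ arrangement need not be $K(\pi,1)$, rely on the type $D$ case of
\cite{AR} and have to be reconsidered. By Proposition \ref{prop:lift}, no
arrangement with a restriction of positive excess, such as $\cone\B_1$, can
serve as an example.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABCHT}
T. Abe, M. Barakat, M. Cuntz, T. Hoge, H. Terao,
The freeness of ideal subarrangements of Weyl arrangements.
\emph{J. Eur. Math. Soc.} \textbf{18} (2016).

\bibitem{AMR}
N. Amend, T. M\"oller, G. R\"ohrle,
Restrictions of aspherical arrangements.
\emph{Topology Appl.} \textbf{249} (2018).

\bibitem{AR}
N. Amend, G. R\"ohrle,
The topology of arrangements of ideal type.
\emph{Algebr. Geom. Topol.} \textbf{19} (2019).

\bibitem{Del}
P. Deligne,
Les immeubles des groupes de tresses g\'en\'eralis\'es.
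\emph{Invent. Math.} \textbf{17} (1972).

\bibitem{ER}
P. H. Edelman, V. Reiner,
Not all free arrangements are $K(\pi,1)$.
\emph{Bull. Amer. Math. Soc.} \textbf{32} (1995).

\bibitem{FR1}
M. Falk, R. Randell,
On the homotopy theory of arrangements.
\emph{Adv. Stud. Pure Math.} \textbf{8} (1987).

\bibitem{FR2}
M. Falk, R. Randell,
On the homotopy theory of arrangements, II.
\emph{Adv. Stud. Pure Math.} \textbf{27} (2000).

\bibitem{Hat}
A. Hattori,
Topology of $\C^n$ minus a finite number of affine hyperplanes in general
position. \emph{J. Fac. Sci. Univ. Tokyo} \textbf{22} (1975).

\bibitem{Hul}
A. Hultman,
Supersolvability and the Koszul property of root ideal arrangements.
\emph{Proc. Amer. Math. Soc.} \textbf{144} (2016).

\bibitem{IY}
K.-K. Ito, M. Yoshinaga,
Semi-algebraic partition and basis of Borel-Moore homology of hyperplane
arrangements. \emph{Proc. Amer. Math. Soc.} \textbf{140} (2012).

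\bibitem{OT}
P. Orlik, H. Terao,
\emph{Arrangements of Hyperplanes}. Springer, 1992.

\bibitem{Par93}
L. Paris,
The Deligne complex of a real arrangement of hyperplanes.
\emph{Nagoya Math. J.} \textbf{131} (1993).

\bibitem{Par95}
L. Paris,
Topology of factored arrangements of lines.
\emph{Proc. Amer. Math. Soc.} \textbf{123} (1995).

\bibitem{ST}
E. Sommers, J. Tymoczko,
Exponents for $B$-stable ideals.
\emph{Trans. Amer. Math. Soc.} \textbf{358} (2006).

\bibitem{Ter}
H. Terao,
Factorizations of the Orlik-Solomon algebras.
\emph{Adv. Math.} \textbf{92} (1992).

\bibitem{Y14}
M. Yoshinaga,
Freeness of hyperplane arrangements and related topics.
\emph{Ann. Fac. Sci. Toulouse Math.} \textbf{23} (2014).

\bibitem{Y24}
M. Yoshinaga,
A construction of homotopically non-trivial embedded spheres for hyperplane
arrangements. Preprint, 2024.

\end{thebibliography}

\end{document}
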